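\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm i}
\title{Principal graphs of the self-adjoint $6\times 6$ Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beauchamp and Nicoara showed that the self-adjoint complex Hadamard matrices of order 6 form a one-parameter family $H(\theta)$, and conjectured that the associated subfactors have principal graph $A_\infty$. We prove that all these subfactors have infinite depth, and that the graph is $A_\infty$ outside an explicit countable set of parameters. The cases covered include all rational multiples of $\pi$ and the cyclic 6 roots matrix. In the last section we obtain $A_\infty$ for almost every member of the full four-parameter family of Hadamard matrices of order 6.
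\end{abstract}

\section{Introduction}

Two maximal abelian $*$-subalgebras of $M_n(\C)$ are \emph{orthogonal} if their traceless parts are orthogonal for the trace inner product. After a unitary conjugation, such a pair consists of the diagonal algebra $\mathcal D_n$ and $H\mathcal D_nH^*$, where $H$ is a \emph{complex Hadamard matrix}: its entries have modulus 1 and its rows are orthogonal. Two Hadamard matrices are \emph{equivalent} if they differ by permutations of the rows and columns and by multiplication of rows and columns by phases.

The pair forms a commuting square, from which the basic construction produces an irreducible hyperfinite subfactor of index $n$ (\cite[\S2.11]{Jo1}). This subfactor depends only on the equivalence class of $H$. It has \emph{finite depth} if its principal graph is finite. For $n\ge5$, the principal graph is $A_\infty$ exactly when the higher relative commutants are generated by the Jones projections, and the dual principal graph is then $A_\infty$ as well.

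The main theorem of \cite{BeN} says that every self-adjoint Hadamard matrix of order 6 is equivalent to
$$H(\theta)=\begin{pmatrix}
1&1&1&1&1&1\\
1&-1&\bar x&-y&-\bar x&y\\
1&x&-1&t&-t&-x\\
1&-\bar y&\bar t&-1&\bar y&-\bar t\\
1&-x&-\bar t&y&1&\bar z\\
1&\bar y&-\bar x&-t&z&1
\end{pmatrix}$$
for some $\theta$ with $\cos\theta\le\frac{\sqrt3-1}2$, where $y=e^{\ii\theta}$, $t=xyz$ and
$$z=\frac{1+2y-y^2}{y(-1+2y+y^2)},\qquad x=\frac{(1+y)^2-\sqrt2\sqrt{1+2y+2y^3+y^4}}{1+2y-y^2}.$$
On computational evidence, its authors conjectured that this family gives subfactors with principal graph $A_\infty$.

The classification has since been completed. After the work of Karlsson \cite{Ka}, Sz\"oll\H osi \cite{Sz} and Bondal and Zhdanovskiy \cite{BZ}, C\'ardenes Wuttig and Tindall described all Hadamard matrices of order 6 in terms of four phases (\cite{CT1}, \cite{CT2}).

Much less is known about the subfactors. The first few relative commutants of small matrices were computed in \cite{CN}. Montgomery \cite{Mo} used spectra of angle operators to prove infinite depth in a number of cases, and Bisch and Nicoara showed that finite depth forces a dephased matrix to have algebraic entries (\cite{BN3}). Bisch and Nicoara also obtained the graph $A_\infty$ for real Hadamard matrices of order $n>4$ with $n\equiv4\pmod 8$ (\cite{BN1}), and for most of Petrescu's matrices of order 7 (\cite{BN2}). In order 6, they obtain it in \cite{BN2} at the transcendental phases of Di\c t\u a's family and at the algebraically independent pairs of phases in Karlsson's two-parameter family.

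In this paper we strengthen the theorem of \cite{BeN} by adding the invariants of the subfactors. We show that $H(\theta)$ has infinite depth for \emph{every} $\theta$. We show that its principal graph is $A_\infty$ unless some odd multiple of $1/(8(\re z)^2)$ is an algebraic integer. This falls short of the whole conjecture: for a countable set of parameters, which contains $\cos\theta=1/4$, we prove only infinite depth. In the last section we drop self-adjointness and prove that almost every Hadamard matrix of order 6 has principal graph $A_\infty$. We also treat algebraic phases in Di\c t\u a's family, and Tao's matrix.

The idea of proving $A_\infty$ through a congruence that constrains the rotation is due to Bisch and Nicoara. Lemma \ref{rot} is their argument, and Lemma \ref{near} is a congruence of the kind they use. Our main new tool is Lemma \ref{block}. It compares $H$ with the Potts spin model in a 2-adic Lipschitz norm, and applies to matrices whose entries are far from being congruent to 1.

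\section{Subfactors of self-adjoint Hadamard matrices of order 6}

We write $|\cdot|$ for the usual modulus and $|\cdot|_v$ for a non-archimedean absolute value on $\C$. We call $|\cdot|_v$ \emph{2-adic} if $|2|_v<1$. Recall that a non-archimedean absolute value on a subfield of $\C$ always extends to $\C$.

\begin{thm}\label{main}
Let $H\in M_6(\C)$ be a self-adjoint Hadamard matrix. Choose $\theta$ such that $H$ is equivalent to $H(\theta)$, and put
$$\tau=z+\bar z=\frac{2(\cos^3\theta+2\cos^2\theta-2)}{2-\cos^2\theta}.$$
\textbf{(a).} The subfactor of $H$ has infinite depth.

\noindent\textbf{(b).} If $|2\tau^2|_v<1$ for some 2-adic absolute value, then its principal graph is $A_\infty$. Such an absolute value exists unless $N/(2\tau^2)$ is an algebraic integer for some odd integer $N$.
\end{thm}

\begin{obs}\label{examples}
Part (b) applies in each of the following cases.

(i) $\cos\theta$ is transcendental. Then so is $\tau$, and we may extend the Gauss norm on $\Q(\tau)$, for which $|\tau|_v=1$.

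(ii) $\theta\in\pi\Q$. If $y^2=\pm1$ then $\tau=-2$. Otherwise $y^2$ is a root of unity of order at least 3, so $|y^2-1|_v>|2|_v$. Hence $yz=\frac{2y-(y^2-1)}{2y+(y^2-1)}$ is a 2-adic unit and $|\tau|_v\le1$.

(iii) $\cos\theta$ is rational, with denominator not divisible by 4. The formula for $\tau$ then gives $|\tau|_v\le1$.

(iv) $H$ is the Bj\"orck--Fr\"oberg cyclic 6 roots matrix. By \cite[Remark 2.2]{BeN} we have $\cos\theta=1-\sqrt3$, so $\tau=3\sqrt3-7$ is an algebraic integer.
\end{obs}

\noindent We first set up the description of the relative commutants. Let $n\ge5$ and $X=\{1,\dots,n\}$. A matrix $H\in M_n(\C)$ with non-zero entries is of \emph{type II} if $\sum_\alpha H_{i\alpha}/H_{j\alpha}=n\delta_{ij}$. Hadamard matrices are of type II. For such $H$ put
$$P_{ij}(\alpha,\beta)=\frac1n\,\frac{H_{i\alpha}H_{j\beta}}{H_{j\alpha}H_{i\beta}},\qquad G(m_1,m_2,m_3,m_4)=\sum_\alpha\frac{H_{m_1\alpha}H_{m_3\alpha}}{H_{m_2\alpha}H_{m_4\alpha}}.$$
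Reading the index $l$ modulo $k$, define an operator on $\C^{X^k}$ by
\begin{equation}\label{M}
M_k(H)(\mathbf i,\mathbf j)=\sum_{\alpha\in X^k}\prod_{l=1}^kP_{i_lj_l}(\alpha_l,\alpha_{l+1})=\prod_{l=1}^k\frac{G(i_{l+1},j_{l+1},j_l,i_l)}n.
\end{equation}
Let $(\rho\xi)(i_1,\dots,i_k)=\xi(i_2,\dots,i_k,i_1)$. Let $L_k$ be the space of those $\xi\in\C^{X^k}$ which sum to zero in each variable and vanish when two cyclically adjacent variables agree. Put $L_{k,\omega}=L_k\cap\ker(\rho-\omega)$.

When $H$ is Hadamard we use the following standard facts (\cite[\S2.11]{Jo1}, \cite{Ba}; see also \cite{Mo}, \cite{BN1}).
\begin{itemize}
\item The $k$-box space of the planar algebra of the subfactor is $\mathcal P_k=\ker(M_k(H)-n)$. Its dimension is the number of closed walks of length $2k$ at the root of the principal graph. The rotation is $\rho$, and the common kernel of the cap maps is $\mathcal P_k\cap L_k$.
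\item There is a quantum permutation group with magic unitary $u=(u_{ij})$ and a representation $\pi(u_{ij})=P_{ij}$, whose Haar state $\varphi$ has the following property: the matrix $(\varphi(u_{i_1j_1}\cdots u_{i_kj_k}))$ is the orthogonal projection onto $\mathcal P_k$. The state $\varphi$ is faithful on the $*$-algebra generated by the $u_{ij}$.
\end{itemize}

We say that a type II matrix $H$ has \emph{property (R)} if, for all large primes $k$ and all $k$-th roots of unity $\omega\ne1$, the operator $M_k(H)-n$ is injective on $L_{k,\omega}$.

\begin{lem}[\cite{BN1}]\label{rot}
A Hadamard matrix of order $n\ge5$ with property (R) has principal graph $A_\infty$.
\end{lem}
\begin{proof}
For large primes $k$, property (R) says that $\rho$ is the identity on $\mathcal P_k\cap L_k$. For odd $k\geq3$, the annular decomposition of \cite{Jo2} gives $\Tr(\rho|_{\mathcal P_k})=2+\Tr(\rho|_{\mathcal P_k\cap L_k})$, see \cite[Section 5]{BN1}. Since $u$ is unitary,
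$$|\Tr(\rho|_{\mathcal P_k})|=\Big|\sum_{\mathbf i}\varphi(u_{i_1i_2}u_{i_2i_3}\cdots u_{i_ki_1})\Big|=|\varphi(\Tr u^k)|\le n.$$
So the annular multiplicity $\dim(\mathcal P_k\cap L_k)$ is at most $n-2$ for all large primes $k$. By \cite{BN1}, an irreducible subfactor of finite index greater than 4 whose annular multiplicities are bounded along an infinite sequence of degrees has principal graph $A_\infty$.
\end{proof}

\noindent We will establish property (R) by comparison with the \emph{Potts matrix}
$$W_{i\alpha}=1+(\kappa-1)\delta_{i\alpha},\qquad\text{where }\kappa+\kappa^{-1}=2-n.$$
It is of type II, although it is not Hadamard. The number $\kappa$ is an algebraic unit, and $(\kappa-1)^2=-n\kappa$.

\begin{lem}\label{potts}
Let $H$ be of type II and let $|n|_v<1$. Suppose that for each $k\ge2$ there is a norm on $\C^{X^k}$, homogeneous with respect to $|\cdot|_v$, such that $\|(M_k(H)-M_k(W))\xi\|<\|\xi\|$ for all $\xi\ne0$. Then $H$ has property (R).
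\end{lem}
\begin{proof}
By (\ref{M}) we have $M_k(W)=n^{-k}S'S$, where
$$S(\alpha,\mathbf j)=\prod_l\frac{W_{j_l\alpha_{l+1}}}{W_{j_l\alpha_l}},\qquad S'(\mathbf i,\alpha)=\prod_l\frac{W_{i_l\alpha_l}}{W_{i_{l-1}\alpha_l}}.$$
Let $\xi\in L_k$. If $\alpha_l=\alpha_{l+1}$ for some $l$, then $S(\alpha,\mathbf j)$ does not depend on $j_l$, so $(S\xi)(\alpha)=0$. Otherwise the $l$-th factor of $S$ is
$$1+(\kappa-1)\delta_{j_l\alpha_{l+1}}+(\kappa^{-1}-1)\delta_{j_l\alpha_l}.$$
The term 1 contributes nothing, since $\xi$ sums to zero in $j_l$. The choice $j_l=\alpha_{l+1}$ forces $j_{l+1}=\alpha_{l+2}$, since $\xi$ vanishes when $j_l=j_{l+1}$. So all factors make the same choice. The same argument applies to $S'$, and on $L_k$ we get
$$S=(\kappa-1)^k\rho+(\kappa^{-1}-1)^k,\qquad S'=(\kappa-1)^k+(\kappa^{-1}-1)^k\rho^{-1}.$$
As $(\kappa-1)(\kappa^{-1}-1)=n$, the operator $M_k(W)$ acts on $L_{k,\omega}$ as the scalar
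$$s=2+(-\kappa)^k\omega+(-\kappa)^{-k}\omega^{-1}.$$
Let $k$ be an odd prime with $|k|_v=1$, and let $\omega\ne1$. Since $|\kappa-1|_v<1$, we have $|s|_v=|2-\omega-\omega^{-1}|_v=|1-\omega|_v^2=1$. A non-zero $\xi\in L_{k,\omega}$ with $M_k(H)\xi=n\xi$ would give $|n-s|_v<1$, which is impossible.
\end{proof}

\begin{lem}\label{near}
Let $H$ be of type II and let $|n|_v<1$. If $|H_{i\alpha}-1|_v^3<|n|_v$ for all $i,\alpha$, then $H$ has property (R).
\end{lem}
\begin{proof}
Fix $m_1,\dots,m_4$, and let $A,C,D$ be the entrywise quotients of rows $m_1,m_3,m_4$ by row $m_2$. We have
$$\frac{AC}D=A-\frac AC+\frac1C+\frac AD+\frac CD-\frac1D-1+(A-1)(C-1)\Big(\frac1D-\frac1C\Big).$$
The last term has absolute value less than $|n|_v$. Sum over the columns and divide by $n$. This shows that $G(m_1,m_2,m_3,m_4)/n$ differs from
$$\delta_{m_1m_2}-\delta_{m_1m_3}+\delta_{m_2m_3}+\delta_{m_1m_4}+\delta_{m_3m_4}-\delta_{m_2m_4}-1$$
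by a number of absolute value less than 1. The Potts matrix satisfies the hypothesis too, because $|\kappa-1|_v^2=|n|_v$. By (\ref{M}), all entries of $M_k(H)-M_k(W)$ have absolute value less than 1. Lemma \ref{potts} applies with the maximum norm.
\end{proof}

\noindent For most $\theta$ we need a finer norm. Let $n\equiv2\pmod4$, let $|\cdot|_v$ be 2-adic, and put $r=|\sqrt2|_v$. Fix a real number $\nu$ with
$$r^2<\nu<r.$$
Divide $X$ into pairs, and write $i'$ for the partner of $i$. For a function $F$ on $X^m$, let $\partial_lF=F-F'$, where $F'$ is $F$ with the $l$-th variable replaced by its partner. For $T\subset\{1,\dots,m\}$ let $\partial_T=\prod_{l\in T}\partial_l$, and define
$$\|F\|=\max_{T}\ \max_{\mathbf x\in X^m}\ \nu^{-\#T}\,|\partial_TF(\mathbf x)|_v .$$
This ultrametric norm is the maximum of the corresponding norms on the \emph{cells}, that is, on the products of $m$ pairs. It is unchanged by adding a dummy variable or by replacing a variable by its partner. Moreover
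\begin{equation}\label{norm}
\|F_1F_2\|\le\|F_1\|\|F_2\|,\quad\|\partial_lF\|\le\nu\|F\|,\quad\Big\|\sum_{x_l}F\Big\|\le\nu\|F\|,\quad\|\delta_{i\alpha}\|=\frac1\nu.
\end{equation}
The first inequality is the Leibniz rule. The second follows from $\partial_l^2=2\partial_l$ and $|2|_v<\nu$, and the third from $F+F'=2F-\partial_lF$. For the equality, note that on a diagonal cell the first differences of $\delta$ are $\pm1$ and its mixed difference is $\pm2$. Below, $o(\gamma)$ denotes a function of norm strictly less than $\gamma$.

\begin{lem}\label{block}
Let $H$ be of type II and of order $n\equiv2\pmod4$. Suppose that $H_{i\alpha}=g_{IK}h_{i\alpha}$ for $i$ in the pair $I$ and $\alpha$ in the pair $K$, where $g_{KK}=1$, $g_{IK}g_{KI}=1$, and:

(i) $|g_{IK}g_{KL}g_{LI}|_v<r/\nu$ for all pairs $I,K,L$;

(ii) $h=1+o(1)$ on $I\times K$ for $I\ne K$;

(iii) both $h$ and $1/h$ are of the form $\sqrt2\,\delta_{i\alpha}+o(r/\nu)$ on $K\times K$.

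\noindent Then $H$ has property (R).
\end{lem}
\begin{proof}
By (\ref{norm}), condition (ii) also holds for $1/h$. Regard $P=P_{ij}(\alpha,\beta)$ as a function on $X^4$. We claim that $P=P^0+o(\nu^{-2})$, where
$$P^0=\begin{cases}(\delta_{i\alpha}+\delta_{i\beta})(\delta_{j\alpha}+\delta_{j\beta})&\text{if $\alpha,\beta$ lie in different pairs,}\\ (1-\delta_{\alpha\beta})(\delta_{i\alpha}+\delta_{j\alpha'})&\text{if they lie in the same pair.}\end{cases}$$

\textbf{Case I: $\alpha\in K$, $\beta\in L$, $K\ne L$.} Put $w(i,\alpha,\beta)=g_{KL}H_{i\alpha}/H_{i\beta}$, so that $P=\frac1nw(i,\alpha,\beta)w(j,\beta,\alpha)$. For $i\in I$ we have
$$w(i,\alpha,\beta)=g_{IK}g_{KL}g_{LI}\,\frac{h_{i\alpha}}{h_{i\beta}}.$$
If $I=K$, the constant factor is 1, and (ii), (iii) give $w=\sqrt2\delta_{i\alpha}+o(r/\nu)$. Likewise $w=\sqrt2\delta_{i\beta}+o(r/\nu)$ if $I=L$. For all other $I$, (i) and (ii) give $w=o(r/\nu)$. Hence $w=\sqrt2(\delta_{i\alpha}+\delta_{i\beta})+o(r/\nu)$. The claim follows, since $|n|_v=r^2$ and $|2/n-1|_v<1$.

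\textbf{Case II: $\alpha,\beta\in K$.} Put
$$f(i,\alpha)=\frac{H_{i\alpha}}{H_{i\alpha'}}-1=\frac{\partial_\alpha h_{i\alpha}}{h_{i\alpha'}}.$$
For $i\notin K$, (ii) and (\ref{norm}) give $\|f\|<\nu<r^2/\nu$. For $i\in K$, (iii) and (\ref{norm}) give
$$\partial_\alpha h_{i\alpha}=\sqrt2(2\delta_{i\alpha}-1)+o(r)=-\sqrt2+o(r),\qquad\frac1{h_{i\alpha'}}=-\sqrt2\delta_{i\alpha}+o(r/\nu).$$
So $f=2\delta_{i\alpha}+o(r^2/\nu)$ on every cell. Now
$$P=\frac1n+\frac{1-\delta_{\alpha\beta}}n\Big(f(i,\alpha)+f(j,\alpha')+f(i,\alpha)f(j,\alpha')\Big).$$
The term $1/n$ has norm $r^{-2}<\nu^{-2}$. The term quadratic in $f$ has norm at most $r^2\nu^{-3}<\nu^{-2}$. The remaining terms give $P^0+o(\nu^{-2})$, which proves the claim.

The Potts matrix satisfies (i)--(iii) with $g=1$. Indeed, the square of $(\kappa^{\pm1}-1)/\sqrt2$ is $-n\kappa^{\pm1}/2$, which has residue 1. The residue field has characteristic 2, so $(\kappa^{\pm1}-1)/\sqrt2$ has residue 1 as well.

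Thus the functions $P$ of $H$ and of $W$ both have norm at most $\nu^{-2}$, and they differ by $o(\nu^{-2})$. Let $\xi\ne0$. The two products $\xi(\mathbf j)\prod_lP_{i_lj_l}(\alpha_l,\alpha_{l+1})$ then differ by $o(\nu^{-2k}\|\xi\|)$. Summing over the $2k$ variables $j_l,\alpha_l$ gains a factor $\nu^{2k}$, by (\ref{norm}). Hence $\|(M_k(H)-M_k(W))\xi\|<\|\xi\|$, and Lemma \ref{potts} applies.
\end{proof}

\noindent We turn to the proof of Theorem \ref{main}. Put $q=\bar z$, $a=-y$, $b=x$, $c=\bar t$. Then $\tau=q+1/q$ and
\begin{equation}\label{abc}
H(\theta)=\begin{pmatrix}
1&1&1&1&1&1\\
1&-1&1/b&a&-1/b&-a\\
1&b&-1&1/c&-1/c&-b\\
1&1/a&c&-1&-1/a&-c\\
1&-b&-c&-a&1&q\\
1&-1/a&-1/b&-1/c&1/q&1
\end{pmatrix}.
\end{equation}
The relation $t=xyz$ and the vanishing of the last two row sums give
\begin{equation}\label{sym}
abc=-q,\qquad a+b+c=2+q,\qquad\frac1a+\frac1b+\frac1c=2+\frac1q.
\end{equation}
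So $a,b,c$ are the three roots of
\begin{equation}\label{cubic}
(Y-q)(Y^2-1)=2Y(Y+q).
\end{equation}
Permuting $a,b,c$ cyclically in (\ref{abc}) amounts to permuting the indices $2,3,4$ cyclically, in both rows and columns. We may therefore take $a$ to be any chosen root of (\ref{cubic}).

In the next two lemmas, $|\cdot|_v$ is 2-adic and $r=|\sqrt2|_v$.

\begin{lem}\label{case1}
If $|q-1/q|_v\le r^2$, then the principal graph of $H(\theta)$ is $A_\infty$.
\end{lem}
\begin{proof}
The hypothesis gives $|q|_v=1$ and $|q-1|_v|q+1|_v\le r^2$, hence $|q-1|_v\le r$. Suppose that a root $Y$ of (\ref{cubic}) has $|Y-1|_v=s>r$. Then $|Y\pm q|_v=|Y\pm1|_v=s$, so $s^2=r^2|Y|_v\le r^2\max(1,s)$. This is impossible. So all entries of (\ref{abc}) are within $r$ of 1. Since $r^3<|6|_v$, Lemmas \ref{near} and \ref{rot} apply.
\end{proof}

\begin{lem}\label{case2}
If $|q-1/q|_v>r^2$ and $|2\tau^2|_v<1$, then the principal graph of $H(\theta)$ is $A_\infty$.
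\end{lem}
\begin{proof}
Let $\Delta=|q-1/q|_v$ and $m=\max(|q|_v,|q|_v^{-1})$. If $m>1$ then $m=\Delta=|\tau|_v$. So in all cases $m<1/r$.

Substituting $Y=q(1+\eta)$ in (\ref{cubic}) gives
$$q\eta^3+(2q-2)\eta^2+(q-1/q-6)\eta-4=0.$$
The reciprocals of the roots add up to $(q-1/q-6)/4$, which has absolute value $\Delta/r^4$. So some root has $|\eta|_v\le r^4/\Delta$. Take $a$ to be the corresponding root of (\ref{cubic}), and put $\zeta=a/q=1+\eta$ and $d=q-a=-q\eta$.

If $m=1$, then $|\eta|_v=|d|_v<r^2$. If $m>1$, then $|\eta|_v$ and $|d|_v$ are at most $r^4$. In either case we can choose $\nu$ such that
$$r^2<\nu<r/m,\qquad|\zeta-1|_v<\nu^2,\qquad|d|_v<\nu^2.$$

List the rows and columns of (\ref{abc}) in the order $1,3,5,2,6,4$. Then multiply the second row by $-c$ and the second column by $-1/c$. Since $bc=-1/\zeta$, the result is
$$\left(\begin{array}{cc|cc|cc}
1&-1/c&1&1&1&1\\
-c&-1&1&1/\zeta&-1/\zeta&-1\\\hline
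1&1&1&-b&q&-q\zeta\\
1&\zeta&-1/b&-1&-q\zeta&q\zeta\\\hline
1&-\zeta&1/q&-1/(q\zeta)&1&-1/c\\
1&-1&-1/(q\zeta)&1/(q\zeta)&-c&-1
\end{array}\right).$$
We check the hypotheses of Lemma \ref{block} for the indicated pairs, with $g_{23}=q$, $g_{32}=1/q$ and all other $g_{IK}$ equal to 1. Condition (i) holds because $m<r/\nu$.

If $\zeta$ is replaced by 1, each off-diagonal block of $h$ has entries $\pm1$, first differences in $\{0,\pm2\}$ and mixed difference in $\{0,\pm4\}$. It is therefore $1+o(1)$. Restoring $\zeta$ changes the entries by less than $\nu^2$, so (ii) holds.

For (iii), we have $b+c=2+d$ and $bc=-1/\zeta$. Hence $|b|_v=|c|_v=1$ and
$$(b-c)^2=8+4d+d^2+4(\zeta^{-1}-1).$$
Each term on the right has absolute value less than $r^2\nu^2$, so $|b-c|_v<r\nu$. Since $b+1/b=b-\zeta c$ and $c+1/c=c-\zeta b$, we obtain
$$|e+1/e|_v<r\nu\qquad\text{for }e\in\{b,1/b,c,1/c\}.$$
In particular $|e+1/e|_v<r^2$. The identity $(e-1)^2=e(e+1/e-2)$ now shows that both $e$ and $(e-1)/\sqrt2$ have residue 1.

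Every diagonal block of $h$ or $1/h$ has the form $\left(\begin{smallmatrix}1&-1/e\\-e&-1\end{smallmatrix}\right)$ for such an $e$. Its entries have absolute value $1<r/\nu$. Its first differences are $\pm1\pm e^{\pm1}$, which differ from both $\sqrt2$ and $-\sqrt2$ by less than $r$. Its mixed difference is $\pm(e+1/e)$, while that of $\sqrt2\delta$ is $\pm2\sqrt2$, and both have absolute value less than $r\nu$. This proves (iii), and Lemmas \ref{block} and \ref{rot} apply.
\end{proof}

\noindent The last lemma holds for every $\theta$. As in \cite{Mo}, it starts from the spectrum of an angle operator, here $M_2$.

\begin{lem}\label{depth}
The subfactor of $H(\theta)$ has infinite depth.
\end{lem}
\begin{proof}
Write $H=H(\theta)$, and let $v_{ij}$ be the entrywise quotient of row $i$ by row $j$. By (\ref{M}), $M_2(H)$ has a diagonal block $M$ indexed by the 30 pairs $(i,j)$ with $i\ne j$, and
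$$M((i,j),(k,l))=\tfrac1{36}|\langle v_{ij},v_{kl}\rangle|^2.$$
This is a symmetric matrix of trace 30. We compute one eigenvalue of $M$ and one twisted trace.

List the coordinates in the order $(1,5,6\,|\,2,3,4)$. Up to phases,
$$\begin{aligned}
v_{15}&=(1,1,\tfrac1q\,|-\tfrac1b,-\tfrac1c,-\tfrac1a),&v_{32}&=(-\tfrac1b,-\tfrac1c,-\tfrac1a\,|\,1,1,\tfrac1q),\\
v_{56}&=(\tfrac1q,1,1\,|-\tfrac1c,-\tfrac1a,-\tfrac1b),&v_{43}&=(-\tfrac1c,-\tfrac1a,-\tfrac1b\,|\,\tfrac1q,1,1),\\
v_{61}&=(1,\tfrac1q,1\,|-\tfrac1a,-\tfrac1b,-\tfrac1c),&v_{24}&=(-\tfrac1a,-\tfrac1b,-\tfrac1c\,|\,1,\tfrac1q,1),\\
v_{21}&=(1,-\tfrac1b,-a\,|-1,\tfrac1b,a),&v_{45}&=(-a,1,-\tfrac1b\,|\,\tfrac1b,a,-1).
\end{aligned}$$
Let $\sigma=(1\,5\,6)(2\,4\,3)$ and $\iota=(1\,2)(5\,3)(6\,4)$. The table shows that applying $\sigma$ to both rows and columns preserves $H$ up to row and column phases. In the same sense, $\iota$ takes $H$ to $\bar H$. So $M$ commutes with the group generated by $\sigma$ and $\iota$, which is a simply transitive copy of $S_3$. It also commutes with the reversal $(i,j)\mapsto(j,i)$.

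Each pair with one index in $\{1,5,6\}$ and the other in $\{2,3,4\}$ is reversed by an involution of this group. Hence the invariant antisymmetric functions on pairs form a line. It is spanned by the function $\xi$ equal to 1 on $(1,5),(5,6),(6,1),(2,3),(3,4),(4,2)$, to $-1$ on the reversed pairs, and to 0 elsewhere. Thus $\xi$ is an eigenvector of $M$, with eigenvalue
$$\mu=\tfrac1{36}\sum_{k,l}\xi(k,l)p_{kl},\qquad\text{where }p_{kl}=|\langle v_{15},v_{kl}\rangle|^2.$$

We evaluate the $p_{kl}$ using (\ref{sym}). Put $A=2+1/q$, so that $|A|^2=5+2\tau$ and $\sum_e e^{-2}=A^2+2+4/q$. Here and below $e$ runs over $a,b,c$. The table gives directly
$$p_{15}=36,\qquad p_{51}=|2A^2|^2=4(5+2\tau)^2,\qquad p_{65}=p_{16}=0.$$
Next, $p_{56}=p_{61}=|1+\tau+\phi|^2$ with $\phi=b/a+c/b+a/c$. We have $\phi+\bar\phi=|A|^2-3=2+2\tau$ and
$$|\phi|^2=3+2\re\frac{a^3+b^3+c^3}{abc}=9-6|A|^2-2\re\frac{(2+q)^3}q=-\tau^2-26\tau-43.$$
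Therefore
\begin{equation}\label{p56}
p_{56}=p_{61}=2\tau^2-20\tau-40.
\end{equation}
For the remaining terms, note that
$$\sum_e\Big|A+\frac{q^{\pm1}-1}e\Big|^2=3|A|^2+3(2-\tau)+(\tau-2)|A|^2=2\tau^2+4\tau+11,$$
$$\sum_e\Big(A+\frac{q-1}e\Big)^2=6q^2+4q+3+\frac{12}q+\frac2{q^2}.$$
It follows that
$$\begin{aligned}
p_{23}+p_{34}+p_{42}&=4\sum_e\Big|A+\frac{q^{-1}-1}e\Big|^2=4(2\tau^2+4\tau+11),\\
p_{32}+p_{43}+p_{24}&=\sum_e\Big(2\re\Big(A+\frac{q-1}e\Big)\Big)^2=12(\tau+1)^2.
\end{aligned}$$
Adding these with the signs $\xi(k,l)$ gives $36\mu=-16(\tau+1)(\tau+7)$.

Also $\langle v_{ij},v_{\sigma i,\sigma j}\rangle=\langle v_{i,\sigma i},v_{j,\sigma j}\rangle$, and the vectors $v_{i,\sigma i}$ are the first six in the table. So $\Tr(\sigma M)=\frac16(p_{56}+p_{61}+p_{32}+p_{43}+p_{24})$. With $\lambda=\frac23(\tau+4)$, the two results read
\begin{equation}\label{two}
\mu=4-\lambda^2,\qquad\Tr(\sigma M)=6(\lambda^2-6\lambda+7).
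\end{equation}

Assume now that the principal graph is finite, with incidence matrix $\Gamma$. The characteristic polynomial $f$ of $\Gamma\Gamma^t$ is monic, has integer coefficients, and has all its roots in $[0,6]$. For $\chi=\sum_iu_{ii}$, the moment $\varphi(\chi^k)=\dim\mathcal P_k$ is the diagonal entry of $(\Gamma\Gamma^t)^k$ at the root. Hence $\varphi(f(\chi)^2)=0$, and so $f(\chi)=0$. Since $H$ is self-adjoint, $P_{ij}(\alpha,\beta)=\overline{P_{\alpha\beta}(i,j)}$. The real matrix $M_2(H)$ therefore equals $\sum_{\alpha,\beta}P_{\alpha\beta}\otimes P_{\beta\alpha}$. This is the image of $\chi$ in the tensor square of $\pi$, so $f(M)=0$. In particular $\mu$ and $\lambda$ are algebraic integers.

Let $\gamma$ be a field automorphism of $\C$. The matrix $\gamma(M)$ is symmetric, commutes with $\sigma$, has trace 30, and has all its eigenvalues in $[0,6]$. By symmetry, $\Tr(\sigma\gamma(M))=\frac12\Tr((\sigma+\sigma^{-1})\gamma(M))$. Triangularizing $\sigma$ and $\gamma(M)$ simultaneously, we see that this trace is real and at most 30.

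By (\ref{two}), $\gamma(\lambda)^2$ is real and at most 4, while $(\gamma(\lambda)-3)^2$ is real and at most 7. So $\gamma(\lambda)$ is real and lies in $[3-\sqrt7,2]$. Thus all conjugates of the algebraic integer $\lambda-1$ lie in $(-1,1]$. Taking its norm, we find that $\lambda=1$ or $\lambda=2$. The first gives $\tau=-5/2$, although $|\tau|\le2$. The second gives $\tau=-1$, which makes (\ref{p56}) negative. Both are impossible.
\end{proof}

\noindent Lemma \ref{depth} proves part (a) of Theorem \ref{main}, and Lemmas \ref{case1} and \ref{case2} prove the first assertion of (b). Suppose finally that $|2\tau^2|_v\ge1$ for every 2-adic absolute value. Then $\tau$ is algebraic, by Remark \ref{examples}(i), and $1/(2\tau^2)$ is integral at every prime above 2. So an odd multiple of it is an algebraic integer. The proof of Theorem \ref{main} is complete.

\begin{obs}
The value $\cos\theta=1/4$ gives $\tau=-119/62$. It is not covered by part (b), because there is no admissible $\nu$ in Lemma \ref{case2}. We do not know whether the principal graph is $A_\infty$ at such parameters. For fixed $k$, the set of values of $\cos\theta$ at which $\mathcal P_k$ is larger than the Temperley--Lieb algebra is semialgebraic and countable, hence finite.
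\end{obs}

\section{Further Hadamard matrices with principal graph $A_\infty$}

We now drop the assumption of self-adjointness. Not every matrix of order 6 can give $A_\infty$, since the Fourier families have intermediate subfactors (\cite{CN}).

\begin{thm}\label{generic}
Let $H\in M_6(\C)$ be a Hadamard matrix whose first row and column consist of ones. If $H_{22},H_{23},H_{32},H_{33}$ are algebraically independent over $\Q$, then the principal graph of $H$ is $A_\infty$.
\end{thm}

\begin{obs}
By \cite[Theorem 1]{CT2}, there is an open set $\Omega\subset\mathbb T^4$ such that every point of $\Omega$ occurs as $(H_{22},H_{23},H_{32},H_{33})$ for some such $H$. Up to equivalence, these matrices include all Hadamard matrices of order 6 except the Fourier matrix $F_6$ and Tao's matrix. The algebraically dependent quadruples form a null set. So the principal graph is $A_\infty$ at almost every point of the four-parameter family.
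\end{obs}

\begin{proof}[Proof of Theorem \ref{generic}]
Write $H=\left(\begin{smallmatrix}E&B\\C&D\end{smallmatrix}\right)$ with $3\times3$ blocks. Let $J$ be the $3\times3$ matrix of ones, and let $Y^-$ denote the transpose of the entrywise reciprocal of $Y$. Thus $HH^-=H^-H=6$. By Chevalley's extension theorem, there is a valuation ring $\mathcal O\supset\overline\Q$ of $\C$, with maximal ideal $\mathfrak m$, such that $E\equiv J\pmod{\mathfrak m}$. All congruences below are modulo $\mathfrak m$. We have $BB^-\equiv6-3J$, and the inverse of $6-3J$ is $(1-J)/6$.

\textbf{Step 1: the entries of $B$ are units of $\mathcal O$.} The quotient $R=(R_1,R_2,R_3)$ of two distinct rows of $B$ satisfies $\sum R_l\equiv\sum R_l^{-1}\equiv-3$. If one entry is outside $\mathcal O$, then so is a second, say $R_1$ and $R_2$. Then $R_3\equiv-1/3$ and $R_1/R_2\equiv-1$. Similarly, if an entry lies in $\mathfrak m$, then two entries do, their ratio is $\equiv-1$, and the third is $\equiv-3$. In these two cases call $R$ \emph{singular}.

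Let $R,R',R''$ be the quotients of rows $1/2$, $2/3$, $3/1$, so that $R_lR'_lR''_l=1$. If one of them is singular then two are, say $R$ and $R'$. Their unit entries are in the same position. Otherwise their valuation vectors would be, after reordering, $(s,s,0)$ and $(s',0,s')$ with $s,s'\ne0$. That of $R''$ would be $-(s+s',s,s')$, which forces both $s+s'=0$ and $s=s'$.

So we may assume that $R_3,R'_3$ are units. Then $R''_3$ is a unit and $R''_1/R''_2\equiv1$, so $R''$ is not singular. Hence one of $R_1,R_1'$ lies in $\mathfrak m$ and the other lies outside $\mathcal O$. This gives $R_3R_3'\equiv1$, so $R''_3\equiv1$ and $R_1''\equiv R_2''\equiv-2$. But then $\sum_l1/R''_l\equiv0$, a contradiction. So no quotient is singular. As the first row of $B$ consists of ones, all its entries are units.

\textbf{Step 2: the reduction $B_0$ of $B$ has entries in $\{1,-2\pm\sqrt3\}$.} Let $(w_1,w_2,w_3)$ be a column of $B_0$. Put $t_l=w_l/w_{l+1}$, with indices modulo 3, and let $e=\sum t_l$, $e'=\sum t_l^{-1}$. The diagonal entries of $B_0^-(1-J)B_0=6$ give $e+e'=-6$.

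Define $t'_l,t''_l$ in the same way from the other two columns. Since $\prod t_l'=\prod t_l''=1$, we have Haagerup's identity $\prod(t'_l+t''_l)=\prod(1/t'_l+1/t''_l)$ (compare \cite[Lemma 2.6]{BeN}). It reads $\prod(3+t_l)=\prod(3+t_l^{-1})$, that is, $e=e'$. So the $t_l$ are the roots of
$$Y^3+3Y^2-3Y-1=(Y-1)(Y^2+4Y+1).$$
Since $w_1=1$, this proves Step 2.

\textbf{Step 3.} Applying Steps 1 and 2 to the transpose of $H$ gives the same conclusions for $C$. Both $B$ and $B^-$ are invertible over $\mathcal O$, and
$$D=-CE^-(B^-)^{-1},\qquad D^-=-B^{-1}EC^-.$$
So the entries of $D$ are units, and $D_0=-C_0J(1-J)B_0/6=C_0JB_0/3$.

Thus $H$ reduces to a type II matrix $H_0$ with entries in $\Q(\sqrt3)$. Take any 2-adic absolute value. The numbers $-2\pm\sqrt3$ are within $|\sqrt2|_v$ of 1. So the same holds for the entries of $B_0$, $C_0$ and $C_0JB_0/3$. By Lemma \ref{near}, $H_0$ has property (R).

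The space $L_{k,\omega}$ has a basis with algebraic coordinates. Injectivity of $M_k(H_0)-6$ on it means that a certain minor is non-zero. The corresponding minor for $H$ reduces to this one, so it is non-zero too. Hence $H$ has property (R), and Lemma \ref{rot} applies.
\end{proof}

\noindent\textbf{Di\c t\u a's family.} The affine family $D_6^{(1)}$ of \cite{TZ} is equivalent to
$$D(w)=\left(\begin{array}{cc|cc|cc}
\ii&1&1&1&1&1\\
1&\ii&1&1&-1&-1\\\hline
1&1&\ii&-1&w&-w\\
1&1&-1&\ii&-w&w\\\hline
1&-1&1/w&-1/w&\ii&1\\
1&-1&-1/w&1/w&1&\ii
\end{array}\right),\qquad|w|=1.$$
\emph{If $|2(w+1/w)^2|_v<1$ for some 2-adic absolute value, then $D(w)$ has principal graph $A_\infty$.} This includes every root of unity $w$. The transcendental case is in \cite{BN2}.

For the proof, choose $r^2<\nu<r\min(|w|_v,|w|_v^{-1})$ and apply Lemma \ref{block} with $g_{23}=w$, $g_{32}=1/w$. Conditions (i) and (ii) are checked as in Lemma \ref{case2}. The diagonal blocks of $h$ and $1/h$ have first differences $\pm1\pm\ii$, which differ from $\pm\sqrt2$ by less than $r$. Their mixed differences have absolute value $r^3<r\nu$. So (iii) holds.

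\medskip
\noindent\textbf{Matrices of fourth and third roots of unity.} Let $n\ge6$. \emph{The principal graph is $A_\infty$ if the entries of $H$ are fourth roots of unity and $n\equiv2\pmod4$, or if they are cube roots of unity and $n\equiv\pm3\pmod9$.} Indeed, for a 2-adic absolute value in the first case and a 3-adic one in the second, all entries are within $|n|_v^{1/2}$ of 1. So Lemmas \ref{near} and \ref{rot} apply. These are complex analogues of the main theorem of \cite{BN1}, and the second covers Tao's isolated matrix of order 6.

\end{document}
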